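# Logarithmic apertures and semi-stable representations of minuscule type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a reductive group over $\mathbb Z_p$ and $\mu$ a minuscule cocharacter. We develop the degeneration theory of $(G,\mu)$-apertures, which are the group-theoretic generalization of $p$-divisible groups. We classify logarithmic apertures by a monodromy operator, show that their truncations form log smooth algebraic stacks, and construct their toroidal deformation spaces. Over the integers of a $p$-adic field, we prove that they are equivalent to semi-stable $G(\mathbb Z_p)$-valued Galois representations of Hodge type $\mu$. There is no restriction on $p$, on the ramification, or on the type of $G$.

## 1. Introduction

### 1.1. Overview

The $p$-divisible group of an abelian variety with semi-stable reduction usually does not extend over the special fiber, but it does extend as a logarithmic $p$-divisible group. Kato showed that such an object is locally a classical $p$-divisible group together with a monodromy operator ([Ka]; see also [WZ1, §2]). Over the integers of a $p$-adic field, logarithmic $p$-divisible groups correspond to semi-stable Galois lattices with Hodge–Tate weights $0$ and $1$ ([BWZ], [WZ2]).

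For a general Shimura variety, the role of $p$-divisible groups is played by the *apertures* of Drinfeld [Dr] and Gardner–Madapusi [GM]. Madapusi and Youcis [MY] use them to characterize integral canonical models, including those of exceptional type. To reach the boundary, one needs to know how apertures degenerate. Inoue [In] treats Shimura varieties of Hodge type through logarithmic $p$-divisible groups, and Mao–Wu [MW] work with logarithmic shtukas. A logarithmic extension of the methods of [MY] is announced there as ongoing work with Inoue and Koshikawa; we have not seen that work. In this paper, we solve the local problem for every $(G,\mu)$.

Let $\mathrm{BT}_n$ be the stack of $n$-truncated $(G,\mu)$-apertures. An *$n$-truncated log aperture* on an fs log scheme $X$ is a morphism to $\mathrm{BT}_n$ from the stack of $p^n$-th roots of the log structure. A *monodromy operator* on an aperture $Q$ is a homomorphism of group schemes $\mathbb Z_p(1)\to\underline{\mathrm{Aut}}(Q)$. We show that the monodromy operators on an $n$-truncated aperture form a commutative étale group scheme. Its geometric fibers are $(\mathbb Z/p^n)^s$, where $s$ is the multiplicity of the slope $-1$ in the adjoint isocrystal (Theorem 2.4.2). Write $\mathcal N(Q)$ for its group of sections.

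**Theorem 3.2.2.** *Let $R$ be a henselian local ring in which $p$ is nilpotent, with a log structure given by a neat chart $P\to R$. Then $n$-truncated log apertures over $R$ are equivalent to pairs $(Q,\nu)$ with $Q\in\mathrm{BT}_n(R)$ and $\nu\in\mathcal N(Q)\otimes P^{\mathrm{gp}}$.*

**Theorem 3.3.1.** *The stack $\mathrm{BT}^{\log}_n$ of $n$-truncated log apertures is algebraic and smooth of relative dimension $0$ over the stack of fs log structures. The map $\mathrm{BT}^{\log}_{n+1}\to\mathrm{BT}^{\log}_n$ is smooth and surjective.*

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$. Give $\mathcal O_K$ its canonical log structure.

**Theorem 4.1.3.** *The étale realization is an equivalence between $\mathrm{BT}^{\log}_\infty(\mathcal O_K)$ and the groupoid of semi-stable representations $\Gamma_K\to G(\mathbb Z_p)$ of Hodge type $\mu$.*

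Finally, we obtain the analogue of the formal boundary charts of Mumford and Faltings–Chai [FC]. Let $d$ be the dimension of the flag variety of $\mu$.

**Theorem 4.2.2.** *Let $\mathcal Q_0$ be a non-degenerate log aperture over a geometric log point $(k,P)$, where $P$ has rank $r$. The simultaneous deformations of the log structure and of $\mathcal Q_0$ are pro-represented by $W(k)[[P]][[y_1,\dots,y_{d-r}]]$.*

We claim no novelty for $G=\mathrm{GL}_h$. The results apply in particular to groups of type $E_6$ and $E_7$, for which there is no underlying $p$-divisible group. We do not construct log apertures on compactified Shimura varieties here.

Kato's classification rests on the connected–étale sequence and on computations of extension groups, and neither is available for $G$-torsors. Instead we study $\underline{\mathrm{Aut}}(Q)$. Frobenius multiplies the weights of an action of $\boldsymbol\mu_{p^m}$ by $p$, so such a group acts trivially on the deformation theory of $Q$. It follows that monodromy operators deform uniquely, and a log aperture can then be untwisted to a classical one.

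On the Galois side, Breuil observed that in weights $0$ and $1$ one can forget the monodromy of a semi-stable representation and obtain a crystalline one ([Br2, §3.5]; compare [Br1]). This works for any minuscule $\mu$, but one must show that the crystalline representation is integral. That follows from the fact that a $G$-Kisin module of minuscule type carries a crystalline Galois action. This fact is due to Levin [Le] for finite residue fields, and we use it in the form proved by Ito ([It1], [It2]).

In §2, we determine the monodromy operators on an aperture. In §3, we prove the classification and algebraicity theorems. The applications to Galois representations and boundary charts are in §4.

### 1.2. Notations and conventions

Throughout, $G$ is a reductive group scheme over $\mathbb Z_p$ with connected fibers and Lie algebra $\mathfrak g$. The minuscule cocharacter $\mu$ is defined over the integers $\mathcal O$ of a finite unramified extension of $\mathbb Q_p$. Let $P_\mu$ be the parabolic subgroup stabilizing the Hodge filtration, and put $d=\dim G/P_\mu$. All base rings are $\mathcal O$-algebras. The letter $q$ denotes a power of $p$, and $\boldsymbol\mu_q$ is the group scheme of $q$-th roots of unity.

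For $K$ as above, $\Gamma_K$ is its absolute Galois group and $C$ is a completed algebraic closure. Fix a uniformizer $\pi$, a compatible system $\pi^\flat$ of $p$-power roots of $\pi$, and a generator $\varepsilon$ of $\mathbb Z_p(1)$. The Kummer cocycle $c:\Gamma_K\to\mathbb Z_p(1)$ is defined by $g(\pi^\flat)=c(g)\pi^\flat$. Let $\Gamma_\infty$ be the stabilizer of $\pi^\flat$.

The conventions in our references differ by inverting or Frobenius-twisting $\mu$. We normalize Hodge types and types of $G$-Kisin modules so that a $(G,\mu)$-aperture gives objects of type $\mu$.

## 2. Monodromy operators on apertures

This section studies homomorphisms from $\boldsymbol\mu_q$ to the automorphism group scheme of an aperture. We first show that they are rigid. We then compute them over $\mathcal O_K$, and deduce their structure over any base.

### 2.1. Background on apertures

Let $H$ be a smooth affine group over $\mathbb Z_p$, with a cocharacter $\mu$ whose weights on $\mathrm{Lie}\,H$ are at most $1$. An *$n$-truncated $(H,\mu)$-aperture* over a $p$-complete ring $R$ is an $H$-torsor of type $\mu$ on $R^{\mathrm{syn}}\otimes\mathbb Z/p^n$. The type condition can be checked on $B\mathbb G_m\times\mathrm{Spec}\,\kappa$ at the geometric points $\kappa$ of $\mathrm{Spf}\,R$ [GM, §1]. We take $H=G$ except in the proof of Proposition 2.4.1. We put $\mathrm{BT}_\infty=\varprojlim\mathrm{BT}_n$ and write $Q_n$ for the $n$-truncation of $Q$.

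**Theorem 2.1.1** ([GM, Theorems D, E, G]).

1. *$\mathrm{BT}_n$ is a quasi-compact smooth $p$-adic formal Artin stack over $\mathcal O$, of dimension $0$ and with affine diagonal. The map $\mathrm{BT}_{n+1}\to\mathrm{BT}_n$ is smooth and surjective.*
2. *For any $H$ as above, $\mathrm{BT}^{H,\mu}_1\otimes\mathbb F_p$ is a gerbe over the stack of $H$-zips of type $\mu$.*
3. *Let $R$ be an $\mathbb F_p$-algebra and $Q\in\mathrm{BT}_n(R)$. Let $\mathfrak t_Q$ be the twist of $\mathfrak g/\mathrm{Lie}\,P_\mu$ by the $P_\mu$-torsor of the $G$-zip of $Q$. For an $R$-module $I$, the group of isomorphism classes of lifts of $Q$ to $R\oplus I$ and the automorphism group of the trivial lift are both naturally isomorphic to $\mathfrak t_Q\otimes I$.*
4. *Let $k$ be a perfect field and $Q_0\in\mathrm{BT}_\infty(k)$. Deformations of $Q_0$ have no non-trivial automorphisms and are pro-represented by $W(k)[[y_1,\dots,y_d]]$.*

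Parts (3) and (4) are the consequences that we need of the Grothendieck–Messing theorem [GM, Theorem G]. For (4), see also [It2].

An aperture $Q\in\mathrm{BT}_n(\mathcal O_C)$ gives a $G$-torsor over $A_{\inf}/p^n$, and hence a $G$-torsor with Frobenius over $W_n(C^\flat)$. The Frobenius invariants form a $G(\mathbb Z/p^n)$-torsor $T(Q)$, called the *étale realization*. If $Q$ is defined over $\mathcal O_K$, then $\Gamma_K$ acts on $T(Q)$. The same construction applies to vector bundles.

**Theorem 2.1.2.**

1. ([BL, Theorem 7.5.6]) *The group of sections of the Breuil–Kisin twist $\mathcal O\{1\}$ over $R^{\mathrm{syn}}\otimes\mathbb Z/p^n$ is naturally $\boldsymbol\mu_{p^n}(R)$. For $R=\mathcal O_C$, this identifies $T(\mathcal O\{1\})$ with $\mathbb Z_p(1)$.*
2. ([BS], [GL]; see also [IKY, §1]) *$T$ is a fully faithful tensor functor from vector bundles on $\mathcal O_K^{\mathrm{syn}}$ to lattices in crystalline representations of $\Gamma_K$. For $Q\in\mathrm{BT}_\infty(\mathcal O_K)$, the representation $T(Q)$ has Hodge type $\mu$, and its $D_{\mathrm{cris}}$ is the isocrystal of the special fiber of $Q$.*

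By the Tannakian description of torsors, $T$ is also fully faithful on $\mathrm{BT}_\infty(\mathcal O_K)$.

### 2.2. Definitions and first properties

**Lemma 2.2.1.** *Let $k$ be a field of characteristic $p$. Any action of $\boldsymbol\mu_q$ on a $G$-zip over $k$ is trivial.*

*Proof.* Let $M$ be the $F$-zip attached to a faithful representation of $G$. Let $\Sigma$ be the multiset in $\mathbb Z/q$ of weights of $\boldsymbol\mu_q$ on $M$. The graded spaces for the Hodge and conjugate filtrations both have weights $\Sigma$. The Frobenius pullback of the first has weights $p\Sigma$, and it is equivariantly isomorphic to the second. Hence $\Sigma=p\Sigma=\dots=q\Sigma$, so all weights vanish. ∎

Let $R$ be a ring in which $p$ is nilpotent, and let $Q\in\mathrm{BT}_n(R)$. The group scheme $A=\underline{\mathrm{Aut}}(Q)$ is affine and finitely presented. It need not be flat.

**Proposition 2.2.2.** *The functor $\underline{\mathrm{Hom}}(\boldsymbol\mu_q,A)$ is represented by an affine étale $R$-scheme.*

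*Proof.* It is a finitely presented closed subscheme of the Weil restriction of $A$ along $\boldsymbol\mu_q\to\mathrm{Spec}\,R$, so it is affine. We may assume that $R$ is Noetherian. Let $S'\to S$ be a surjection of Artinian local $R$-algebras with residue field $k$ and kernel $I\cong k$. We must show that a homomorphism $\nu:\boldsymbol\mu_{q,S}\to A_S$ lifts uniquely to $S'$.

Let $\mathfrak a=\mathrm{Lie}\,A_k$, and let $\mathfrak d$ be the space of isomorphism classes of first-order deformations of $Q_k$. By Theorem 2.1.1(3) and Lemma 2.2.1, the group scheme $\boldsymbol\mu_{q,k}$ acts trivially on $\mathfrak a$ and on $\mathfrak d$.

Let $B'$ be a flat $S'$-algebra and put $B=B'/IB'$. Given $g\in A(B)$, we can regard $Q_{B'}$ as a lift of $Q_B$ either through the identity or through $g$. These two lifts differ by a class $o(g)\in\mathfrak d\otimes_kB_k$. The class vanishes if and only if $g$ lifts to $A(B')$, and $o(gh)=o(g)+g\cdot o(h)$. Thus $o\circ\nu$ is a homomorphism from $\boldsymbol\mu_{q,k}$ to the vector group $\mathfrak d$, so it is zero. Therefore $\nu$ lifts to a morphism of schemes $f:\boldsymbol\mu_{q,S'}\to A_{S'}$.

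The kernel of $A(B')\to A(B)$ is $\mathfrak a\otimes_kB_k$. Hence $f(x)f(y)f(xy)^{-1}$ is a Hochschild $2$-cocycle of $\boldsymbol\mu_{q,k}$ with values in $\mathfrak a$. Diagonalizable groups have no higher Hochschild cohomology, so $f$ can be corrected to a homomorphism. Two homomorphisms lifting $\nu$ differ by a homomorphism $\boldsymbol\mu_{q,k}\to\mathfrak a$, so they are equal. ∎

**Corollary 2.2.3.** *Let $f:\boldsymbol\mu_{q'}\to A$ be a morphism of $R$-schemes with $f(1)=1$. Then $f$ centralizes every homomorphism $\nu:\boldsymbol\mu_q\to A$. In particular, $\underline{\mathrm{Hom}}(\boldsymbol\mu_q,A)$ is a commutative group scheme.*

*Proof.* Both $\nu$ and $f\nu f^{-1}$ are $\boldsymbol\mu_{q'}$-valued points of an étale scheme. They agree on the identity section, whose ideal is nilpotent. ∎

**Definition 2.2.4.** The group of *monodromy operators* on $Q$ is
$$\mathcal N(Q)=\varinjlim_q\mathrm{Hom}(\boldsymbol\mu_q,\underline{\mathrm{Aut}}(Q)),$$
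where the transition maps come from the $p$-th power maps $\boldsymbol\mu_{pq}\to\boldsymbol\mu_q$.

By Proposition 2.2.2, this group depends only on $Q$ modulo $p$, so the definition extends to $p$-adically complete rings. For $Q\in\mathrm{BT}_\infty(R)$, put $\mathcal N(Q)=\varprojlim_n\mathcal N(Q_n)$.

### 2.3. Monodromy operators over $\mathcal O_K$

Let $Q\in\mathrm{BT}_\infty(\mathcal O_K)$. A trivialization of $T(Q)$ gives a representation $\rho:\Gamma_K\to G(\mathbb Z_p)$, and we let $\Gamma_K$ act on $\mathfrak g$ through $\mathrm{Ad}\circ\rho$. Evaluating $\nu\in\mathcal N(Q_n)$ on $\mathcal O_C$-points gives a homomorphism
$$T(\nu):\mathbb Z_p(1)\to G(\mathbb Z/p^n).$$
It is equivariant when $\Gamma_K$ acts on the target by conjugation through $\rho$.

**Lemma 2.3.1.** *An element $\nu\in\mathcal N(Q_n)$ is determined by $T(\nu)$.*

*Proof.* The formal scheme $\underline{\mathrm{Aut}}(Q_n)$ is affine, and $\mathcal O_K[z]/(z^q-1)$ embeds in a product of copies of $\mathcal O_C$. So $\nu$ is determined by its values on $\mathcal O_C$-points.

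It remains to see that $T$ is faithful on $\mathrm{BT}_n(\mathcal O_C)$. The stack $\mathcal O_C^{\mathrm{syn}}$ is obtained by gluing two open substacks of
$$[\,\mathrm{Spf}\,A_{\inf}[v,w]/(vw-\xi)\,/\,\mathbb G_m\,],$$
where $\xi$ is a distinguished element [Bh, §5.5]. Faithfulness follows because the map of graded rings
$$(A_{\inf}/p^n)[v,w]/(vw-\xi)\to W_n(C^\flat)[w^{\pm1}]$$
is injective. ∎

**Lemma 2.3.2.** *Let $N:\mathbb Z_p(1)\to\mathfrak g[1/p]$ be an equivariant linear map, and put $X=N(\varepsilon)$. Then $X$ is nilpotent, and the following hold.*

1. *For $n\ge0$, we have $X\in p^n\mathfrak g$ if and only if $\exp X$ lies in $G(\mathbb Z_p)$ and is trivial modulo $p^n$.*
2. *If $X\in\mathfrak g$, then $\exp(xX)\in G(\mathbb Z_p[x])$.*

*Proof.* The element $X$ lies in the $C(1)$-isotypic part of the Hodge–Tate decomposition of $\mathfrak g_C$. The Hodge–Tate cocharacter is minuscule, so this part is the Lie algebra of the unipotent radical of a parabolic subgroup of $G_C$. In particular, $X$ is nilpotent.

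By properness of the flag variety, the parabolic extends over $\mathcal O_C$. Its unipotent radical $U$ is a product of root groups. These commute, because no sum of two of the roots is a root. We obtain an isomorphism of $\mathcal O_C$-group schemes $\mathrm{Lie}\,U\to U$ with derivative the identity, and over $C$ it is the exponential. Both claims follow, since $U$ is closed in $G_{\mathcal O_C}$ and $\mathrm{Lie}\,U$ is a direct summand of $\mathfrak g_{\mathcal O_C}$. ∎

**Proposition 2.3.3.** *The map $\nu\mapsto\log T(\nu)$ is an isomorphism*
$$\mathcal N(Q)\cong\mathrm{Hom}_{\Gamma_K}(\mathbb Z_p(1),\mathfrak g).$$
*The kernel of $\mathcal N(Q)\to\mathcal N(Q_n)$ is $p^n\mathcal N(Q)$.*

*Proof.* We first show that $T(\nu)(\varepsilon)$ is unipotent. Let $V$ be a faithful representation of $G$, and let $M$ be the finite free $A_{\inf}$-module attached to $V$ and $Q_{\mathcal O_C}$. Since $M\otimes W(C^\flat)=V\otimes W(C^\flat)$, the characteristic polynomial of $\nu(\varepsilon)$ on $M$ is that of $T(\nu)(\varepsilon)$ on $V$. In particular, it has coefficients in $\mathbb Z_p$. Over the residue field $\bar k$ of $C$, the automorphism $\nu(\varepsilon)$ is the identity, because $\boldsymbol\mu_q(\bar k)=1$. Specializing along $A_{\inf}\to W(\bar k)$, we find that the polynomial is $(x-1)^{\mathrm{rk}\,V}$.

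Thus $T(\nu)=\exp\circ N$ for an equivariant map $N$, and $N$ takes values in $\mathfrak g$ by Lemma 2.3.2(1). The map $\nu\mapsto N$ is additive by Corollary 2.2.3 and injective by Lemma 2.3.1.

Conversely, let $N:\mathbb Z_p(1)\to\mathfrak g$ be equivariant, and put $X=N(\varepsilon)$. For a representation $V$ of $G$ on a finite free $\mathbb Z_p$-module, let $\mathcal V$ be the associated vector bundle on $\mathcal O_K^{\mathrm{syn}}$. By Lemma 2.3.2(2), there are equivariant maps
$$\mathbb Z_p(j)\otimes V\to V,\qquad\varepsilon^{\otimes j}\otimes v\mapsto X^jv/j!.$$
By Theorem 2.1.2(2), they come from unique maps $e_j:\mathcal O\{j\}\otimes\mathcal V\to\mathcal V$. By faithfulness of $T$, the $e_j$ are natural in $V$ and vanish for large $j$. For the same reason, $e_ie_j=\binom{i+j}{i}e_{i+j}$, and on a tensor product $e_j=\sum_{a+b=j}e_a\otimes e_b$. Hence
$$x\mapsto\sum_je_j(x^{\otimes j}\otimes-)$$
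is a homomorphism of group schemes over $\mathcal O_K^{\mathrm{syn}}$, from the total space of $\mathcal O\{1\}$ to the automorphism group of the torsor $Q$.

Take sections over $R^{\mathrm{syn}}\otimes\mathbb Z/p^n$ for varying $\mathcal O_K$-algebras $R$. By Theorem 2.1.2(1), we get compatible homomorphisms $\boldsymbol\mu_{p^n}\to\underline{\mathrm{Aut}}(Q_n)$. By construction, their étale realization is $\exp\circ N$. This proves surjectivity.

The last assertion follows from Lemmas 2.3.1 and 2.3.2(1). ∎

### 2.4. Structure at finite level

**Proposition 2.4.1.** *Let $k$ be an algebraically closed field of characteristic $p$, and let $Q'\in\mathrm{BT}_{n+1}(k)$ have image $Q\in\mathrm{BT}_n(k)$. Then $\mathcal N(Q')\to\mathcal N(Q)$ is surjective.*

*Proof.* Let $A'\to A$ be the map of automorphism group schemes, and fix $\nu:\boldsymbol\mu_q\to A$. For a $k$-algebra $R$, put
$$E(R)=H^1(R^{\mathrm{syn}}\otimes\mathbb F_p,\ \mathfrak g_{Q_1}).$$
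Apply the deformation theory of torsors to the square-zero thickening $R^{\mathrm{syn}}\otimes\mathbb Z/p^n\subset R^{\mathrm{syn}}\otimes\mathbb Z/p^{n+1}$. It shows that $B=\ker(A'\to A)$ is the corresponding $H^0$, and so is commutative. It also gives a cocycle $o:A(R)\to E(R)$ such that $g$ lifts to $A'(R)$ exactly when $o(g)=0$. We first show that $o\circ\nu$ vanishes fppf locally.

Let $M$ be the adjoint $F$-zip of $Q_1$, and let $E_z(R)$ be the group of extensions of the unit $F$-zip by $M_R$. Passing to zips gives an additive $A$-equivariant map $E\to E_z$.

We claim that an element $e$ of its kernel is locally zero. Indeed, $e$ defines a $1$-truncated $(G\ltimes\mathfrak g,\mu)$-aperture $Q^e$ whose pushout to $G$ is $Q_1$. The type condition holds because $B\mathbb G_m$ has no higher cohomology. The zip of $Q^e$ is isomorphic to that of the split object $Q^0$. By Theorem 2.1.1(2), there is locally an isomorphism $Q^e\cong Q^0$. Using the section $G\to G\ltimes\mathfrak g$, we can modify it so that it induces the identity of $Q_1$. This says that $e=0$ locally.

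Next we describe $E_z$. Let $\varphi:F^*\mathrm{gr}^0_{\mathrm{Hdg}}\to\mathrm{gr}_0^{\mathrm{conj}}$ be the structure map of an $F$-zip. Given an extension $\widetilde M$, choose a lift $m_1\in\mathrm{Fil}^0_{\mathrm{Hdg}}\widetilde M$ of $1$ and a lift $m_2\in\mathrm{Fil}_0^{\mathrm{conj}}\widetilde M$ of $\varphi(F^*\bar m_1)$. Then $m_1-m_2\in M_R$ is well defined modulo the image of the algebraic group
$$V_0=\{(x,y)\in\mathrm{Fil}^0_{\mathrm{Hdg}}M\times\mathrm{Fil}_0^{\mathrm{conj}}M:\ \bar y=\varphi(F^*\bar x)\}$$
under $(x,y)\mapsto x-y$. This invariant is additive, and it vanishes exactly when the extension splits. Hence the sheafification of $E_z$ embeds in the unipotent group $M/\mathrm{im}(V_0)$.

By Lemma 2.2.1, $\boldsymbol\mu_q$ acts trivially on $M$. Therefore $o\circ\nu$ induces a homomorphism $\boldsymbol\mu_q\to M/\mathrm{im}(V_0)$, which must be zero. By the claim, $o\circ\nu$ is locally zero.

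It follows that $\widetilde A=A'\times_A\boldsymbol\mu_q$ is an extension of $\boldsymbol\mu_q$ by $B$. Let $B_m$ be the largest subgroup of multiplicative type in $B$. It is normal in $\widetilde A$. The quotient $\widetilde A/B_m$ is an extension of $\boldsymbol\mu_q$ by a unipotent group, so it splits over $k$ [SGA3, XVII, 5.1.1]. The preimage in $\widetilde A$ of a splitting is an extension of the connected group $\boldsymbol\mu_q$ by $B_m$, so it is diagonalizable [SGA3, XVII, 7.1.1].

Let $Y\supset q^{-1}\mathbb Z/\mathbb Z$ be the character group of this preimage. The inclusion $q^{-1}\mathbb Z/\mathbb Z\subset\mathbb Q_p/\mathbb Z_p$ extends to $Y$. Dually, we obtain a homomorphism $\boldsymbol\mu_{q'}\to\widetilde A$ lifting $\boldsymbol\mu_{q'}\to\boldsymbol\mu_q$, for some $q'$. This is the required lift of $\nu$. ∎

**Theorem 2.4.2.** *Let $Q\in\mathrm{BT}_n(R)$, with $p$ nilpotent in $R$. The commutative étale group scheme $\underline{\mathrm{Hom}}(\boldsymbol\mu_q,\underline{\mathrm{Aut}}(Q))$ is independent of $q\ge p^n$. Its fiber at a geometric point $x$ is isomorphic to $(\mathbb Z/p^n)^s$. Here $s$ is the multiplicity of the slope $-1$ in the adjoint isocrystal of any lift of $Q_x$ to $\mathrm{BT}_\infty$.*

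*Proof.* Let $k$ be the algebraically closed field of $x$. By Theorem 2.1.1, $Q_x$ lifts to $\mathrm{BT}_\infty(k)$, and any such lift deforms to some $\widetilde Q\in\mathrm{BT}_\infty(W(k))$. Propositions 2.2.2, 2.3.3 and 2.4.1 give
$$\mathcal N(Q_x)=\mathcal N(\widetilde Q_n)=\mathrm{Hom}_{\Gamma_K}(\mathbb Z_p(1),\mathfrak g)/p^n,\qquad K=W(k)[1/p].$$
Put $D=D_{\mathrm{cris}}(\mathfrak g[1/p])$. Since $\mu$ is minuscule, $\mathrm{Fil}^{-1}D=D$. So the rank of the Hom module is $\dim_{\mathbb Q_p}D^{\varphi=p^{-1}}=s$.

For $q\ge p^n$, the transition map from level $p^n$ to level $q$ is an étale monomorphism. It is surjective, since the geometric fibers are killed by $p^n$. Hence it is an isomorphism. ∎

**Remark 2.4.3.** For $G=\mathrm{GL}_h$ and the standard $\mu$, an aperture $Q_x$ is a truncated Barsotti–Tate group $H$ [GM, Theorem A]. A map $N:H^{\text{ét}}(1)\to H^{\mathrm{mult}}$ gives the monodromy operator $\zeta\mapsto1+N(\zeta\otimes-)$. By counting, Theorem 2.4.2 shows that there are no others. Thus Definition 2.2.4 recovers Kato's monodromy.

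## 3. Logarithmic apertures

We now define log apertures and prove that they are twists of classical ones. Following Talpo–Vistoli [TV], we use root stacks in place of the Kummer flat topology. Unless stated otherwise, $p$ is nilpotent on all schemes in this section.

### 3.1. Root stacks and twisting

For an fs log scheme $X$, let $\sqrt[q]{X}\to X$ be the $q$-th root stack. Its formation commutes with strict base change. Suppose that $X=\mathrm{Spec}\,R$ has a chart $\alpha:P\to R$, where $P$ is a sharp fs monoid. Then
$$\sqrt[q]{X}=[\,\mathrm{Spec}\,R_q/D_q\,],\qquad R_q=R\otimes_{\mathbb Z[P]}\mathbb Z[q^{-1}P],\qquad D_q=\underline{\mathrm{Hom}}(P^{\mathrm{gp}},\boldsymbol\mu_q).$$
We use the following standard facts.

- The ring of $D_q$-invariants in $R_q$ is $R$.
- The map $\mathrm{Spec}\,R_q\to\mathrm{Spec}\,R$ is finite, radicial and surjective.
- The stabilizer of a geometric point $x$ is $D_x=\underline{\mathrm{Hom}}(\overline M_x^{\mathrm{gp}},\boldsymbol\mu_q)$. It is a direct factor of $D_q$, because $\overline M_x^{\mathrm{gp}}$ is a free quotient of $P^{\mathrm{gp}}$.

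If $R$ is local, we call $\alpha$ *neat* if it maps $P\setminus\{0\}$ into the maximal ideal. In that case $\mathrm{Spec}\,R_q$ and $D_q\times\mathrm{Spec}\,R_q$ are local, with the same residue field as $R$. Neat charts exist when $R$ is strictly henselian.

The next lemma is a form of the universal property of good moduli spaces (compare [AHR]). We include a direct proof.

**Lemma 3.1.1.** *The pullback $\mathrm{BT}_n(X)\to\mathrm{BT}_n(\sqrt[q]{X})$ is fully faithful. For $\mathcal Q\in\mathrm{BT}_n(\sqrt[q]{X})$, the set of points at which $D_x$ acts trivially on $\mathcal Q_x$ is open in $X$, and $\mathcal Q$ descends over it.*

*Proof.* The Isom schemes of $\mathrm{BT}_n$ are affine and $R_q^{D_q}=R$. This gives full faithfulness.

Suppose that $D_x$ acts trivially on $\mathcal Q_x$. By full faithfulness and finite presentation, it suffices to descend $\mathcal Q$ over the strict henselization $R$ at $x$. Choose a neat chart, and let $k$ be the residue field. The restriction of $\mathcal Q$ to the residual gerbe $BD_{q,k}$ comes from a $k$-point of $\mathrm{BT}_n$. Lift this point along a smooth map $Y\to\mathrm{BT}_n\otimes R$ with $Y$ affine.

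The pullback of $Y$ along $\mathcal Q$ has the form $[\mathrm{Spec}\,B/D_q]$, where $B$ is a smooth $R_q$-algebra. It comes with a $D_q$-fixed point $y:B\to k$. Choose eigenvectors $b_1,\dots,b_m\in\ker y$ whose images are a basis of the cotangent space of $B\otimes_{R_q}k$ at $y$. Then $B'=B/(b_1,\dots,b_m)$ has an action of $D_q$ and is étale over $R_q$ at $y$.

Since $R_q$ is henselian, $\mathrm{Spec}\,B'$ has a unique section $\sigma$ through $y$. The maps $(g,z)\mapsto\sigma(z)$ and $(g,z)\mapsto g^{-1}\sigma(gz)$ agree at the closed point of the local scheme $D_q\times\mathrm{Spec}\,R_q$, so they are equal. Thus $\sigma$ is equivariant, and $\mathcal Q$ lifts to a map $\sqrt[q]{X}\to Y$. As $Y$ is affine, this map factors through $\mathrm{Spec}\,R$. ∎

Let $\mathcal Q$ be an object of $\mathrm{BT}_n$ over a stack, with a homomorphism $\nu:D_q\to\underline{\mathrm{Aut}}(\mathcal Q)$. For a $D_q$-torsor $Z$, flat descent defines the contracted product $Z\wedge_\nu\mathcal Q$. Since $D_q$ is commutative, $\nu$ also acts on this twist, and twisting by $Z^{-1}$ is the inverse operation.

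Let $Z_\alpha$ be the $D_q$-torsor $\mathrm{Spec}\,R_q\to\sqrt[q]{X}$, which parametrizes $q$-th roots of the chart. If $D_x$ acts on $\mathcal Q_x$ through $\iota$, then
$$D_x\text{ acts on }(Z_\alpha^{\pm1}\wedge_\nu\mathcal Q)_x\text{ through }\iota\cdot\nu^{\pm1}|_{D_x}.\tag{3.1}$$
For $a\in\mathrm{Hom}(P^{\mathrm{gp}},R^\times)$, let $\kappa(a)$ be the $D_q$-torsor of $q$-th roots of $a$. Multiplying the chart by $a$ gives
$$Z_{a\alpha}=\kappa(a)\wedge Z_\alpha.\tag{3.2}$$

### 3.2. Classification

**Definition 3.2.1.** The groupoid of *$n$-truncated log apertures* on an fs log scheme $X$ is
$$\mathrm{BT}^{\log}_n(X)=\mathrm{BT}_n(\sqrt[p^n]{X}).$$

By Corollary 2.2.3 and Theorem 2.4.2, we have $\mathrm{Hom}(D_q,\underline{\mathrm{Aut}}(Q))=\mathcal N(Q)\otimes P^{\mathrm{gp}}$ for $Q\in\mathrm{BT}_n(R)$ and $q\ge p^n$.

**Theorem 3.2.2.** *Let $X=\mathrm{Spec}\,R$ with $R$ henselian local, and let $\alpha:P\to R$ be a neat chart. For every $q\ge p^n$, the functor*
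$$(Q,\nu)\mapsto Z_\alpha\wedge_\nu Q$$
*is an equivalence from the groupoid of pairs with $Q\in\mathrm{BT}_n(R)$ and $\nu\in\mathcal N(Q)\otimes P^{\mathrm{gp}}$ to $\mathrm{BT}_n(\sqrt[q]{X})$.*

*Proof.* We construct a quasi-inverse. Let $\mathcal Q\in\mathrm{BT}_n(\sqrt[q]{X})$, and let $k$ be the residue field. The stabilizer of the closed point is $D_{q,k}$, so we have a homomorphism $\iota:D_{q,k}\to\underline{\mathrm{Aut}}(\mathcal Q_k)$.

By Proposition 2.2.2 and Corollary 2.2.3, $\underline{\mathrm{Hom}}(D_q,\underline{\mathrm{Aut}}(\mathcal Q))$ is affine and étale over $\sqrt[q]{X}$. Hence $\iota$ extends uniquely to a section over the henselian local scheme $\mathrm{Spec}\,R_q$. The two pullbacks of this section to $D_q\times\mathrm{Spec}\,R_q$ agree at the closed point, so they are equal. We obtain a unique homomorphism $\nu:D_q\to\underline{\mathrm{Aut}}(\mathcal Q)$ over $\sqrt[q]{X}$ extending $\iota$.

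By (3.1), the stabilizer of the closed point acts trivially on $Z_\alpha^{-1}\wedge_\nu\mathcal Q$. By Lemma 3.1.1, this object descends to some $Q\in\mathrm{BT}_n(R)$. Now $\nu$ is a map from $\sqrt[q]{X}$ to the affine scheme $\underline{\mathrm{Hom}}(D_q,\underline{\mathrm{Aut}}(Q))$, so it descends as well.

An isomorphism over $\sqrt[q]{X}$ respects $\iota$, and hence respects $\nu$ by uniqueness. So $\mathcal Q\mapsto(Q,\nu)$ is a functor, and by construction $\mathcal Q\cong Z_\alpha\wedge_\nu Q$. Conversely, for $\mathcal Q=Z_\alpha\wedge_\nu Q$, formula (3.1) gives $\iota=\nu_k$. The construction then returns $(Q,\nu)$. ∎

**Corollary 3.2.3.** *For every fs log scheme $X$ and every $q\ge p^n$, the pullback $\mathrm{BT}^{\log}_n(X)\to\mathrm{BT}_n(\sqrt[q]{X})$ is an equivalence.*

*Proof.* Both sides are stacks on the étale site of $X$. By finite presentation, their stalks are their values on the strict henselizations, where Theorem 3.2.2 applies. ∎

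We therefore have truncation maps $\mathrm{BT}^{\log}_{n+1}\to\mathrm{BT}^{\log}_n$, and we put $\mathrm{BT}^{\log}_\infty=\varprojlim\mathrm{BT}^{\log}_n$. Over a $p$-adic formal log scheme, a log aperture is a compatible system modulo the powers of $p$. Theorem 3.2.2 passes to both limits.

### 3.3. Algebraicity and smoothness

For an fs log scheme $X$, let $\mathcal F_n$ be the fppf stack which sends an $X$-scheme $S$, with the pulled back log structure, to $\mathrm{BT}^{\log}_n(S)$. It is the base change to $X$ of the forgetful map from $\mathrm{BT}^{\log}_n$ to Olsson's stack of fs log structures [Ol].

**Theorem 3.3.1.** *For every $X$, the stack $\mathcal F_n$ is algebraic and is smooth of relative dimension $0$ over $X$. The map $\mathcal F_{n+1}\to\mathcal F_n$ is smooth and surjective.*

*Proof.* The question is étale local, so we may choose a chart $\alpha:P\to\mathcal O_X$. Put $q=p^n$. Let $\mathcal U_n$ be the stack over $X$ of pairs $(Q,\nu)$, where $Q\in\mathrm{BT}_n$ and $\nu:D_q\to\underline{\mathrm{Aut}}(Q)$ is a homomorphism. It is étale over $\mathrm{BT}_n\times X$. We claim that the map
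$$\mathcal U_n\to\mathcal F_n,\qquad(Q,\nu)\mapsto Z_\alpha\wedge_\nu Q,$$
is representable, étale and surjective.

Let $S=\mathrm{Spec}\,R$ and $\mathcal Q\in\mathcal F_n(S)$. The scheme $\underline{\mathrm{Hom}}(D_q,\underline{\mathrm{Aut}}(\mathcal Q_{R_q}))$ is étale over $R_q$. By topological invariance of the étale site, it comes from an étale $S$-scheme $H$. Its sections are automatically $D_q$-equivariant, because $D_q$ is infinitesimal. Hence for every $S$-scheme $S'$, the set $H(S')$ consists of the homomorphisms $\nu:D_q\to\underline{\mathrm{Aut}}(\mathcal Q)$ over $\sqrt[q]{S'}$.

An $S'$-point of $\mathcal U_n\times_{\mathcal F_n}S$ is the same as such a $\nu$ for which $Z_\alpha^{-1}\wedge_\nu\mathcal Q$ descends to $S'$. By Lemma 3.1.1, this condition defines an open subscheme of $H$. By (3.1), its fiber over a geometric point $x$ is the set of extensions to $D_q$ of the action of $D_x$ on $\mathcal Q_x$. This set is non-empty, since $D_x$ is a direct factor. The claim follows.

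A stack with a representable étale surjection from an algebraic stack is algebraic [St, Tag 05UL]. Smoothness and the dimension are inherited from $\mathcal U_n$. Finally, $\mathcal U_{n+1}\to\mathcal U_n$ is smooth by Theorem 2.1.1(1), and it is surjective by that theorem and Proposition 2.4.1. The same therefore holds for $\mathcal F_{n+1}\to\mathcal F_n$. ∎

## 4. Applications

We apply the classification first over $\mathcal O_K$, where we compare it with Fontaine's theory, and then over Artinian rings.

### 4.1. Semi-stable representations

Let $\rho:\Gamma_K\to G(\mathbb Q_p)$ be continuous, and let $N:\mathbb Z_p(1)\to\mathfrak g[1/p]$ be equivariant for $\mathrm{Ad}\circ\rho$. Then $N(\varepsilon)$ is nilpotent, since the cyclotomic character has infinite image. As $c$ is a cocycle,
$$\rho^N(g)=\exp(N(c(g)))\,\rho(g)$$
is a homomorphism. It agrees with $\rho$ on $\Gamma_\infty$. The map $N$ is also equivariant for $\rho^N$, and $(\rho^N)^{-N}=\rho$.

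**Lemma 4.1.1.** *If $\rho$ is semi-stable, then $\rho^N$ is semi-stable of the same Hodge type. If this Hodge type is minuscule, then $\rho^N$ is crystalline for some $N$.*

*Proof.* Write $B_{\mathrm{st}}=B_{\mathrm{cris}}[\ell]$, where $\ell=\log([\pi^\flat]/\pi)\in\mathrm{Fil}^1B_{\mathrm{dR}}$. Put $t=\log[\varepsilon]$. Then $g(\ell)=\ell+\log[c(g)]$. The element
$$h=\exp(-\ell t^{-1}N(\varepsilon))$$
lies in both $G(B_{\mathrm{st}})$ and $G(B_{\mathrm{dR}}^+)$. For any representation $V$ of $G$, we have on $B_{\mathrm{st}}\otimes V$ the identity
$$(g\otimes\rho^N(g))\circ h=h\circ(g\otimes\rho(g)).$$
Thus $h$ identifies $D_{\mathrm{st}}(V\circ\rho)$ with $D_{\mathrm{st}}(V\circ\rho^N)$, compatibly with tensor products and Hodge filtrations. This proves the first assertion.

The monodromy operators $d/d\ell$ on the spaces $D_{\mathrm{st}}(V\circ\rho)$ form a tensor derivation, so they are given by an element $N_{\mathrm{st}}\in D_{\mathrm{st}}(\mathfrak g[1/p])$. This element is killed by $d/d\ell$, because $[N_{\mathrm{st}},N_{\mathrm{st}}]=0$. It satisfies $\varphi(N_{\mathrm{st}})=p^{-1}N_{\mathrm{st}}$. If the Hodge type is minuscule, it also lies in $\mathrm{Fil}^{-1}$. Therefore
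$$tN_{\mathrm{st}}\in\mathrm{Fil}^0B_{\mathrm{cris}}^{\varphi=1}\otimes\mathfrak g=\mathfrak g[1/p].$$
Setting $N(\varepsilon)=tN_{\mathrm{st}}$ defines an equivariant map $N$, for which $h=\exp(-\ell N_{\mathrm{st}})$. For $x\in D_{\mathrm{st}}(V\circ\rho)$, the element $hx$ is killed by $d/d\ell$. Hence $\rho^N$ is crystalline. ∎

When $K/\mathbb Q_p$ is finite, the Galois-theoretic content of the next proposition follows from [Le, §2.3 and Corollary 4.3.8].

**Proposition 4.1.2.** *Let $\rho':\Gamma_K\to G(\mathbb Z_p)$ be semi-stable of Hodge type $\mu$. There is a $Q\in\mathrm{BT}_\infty(\mathcal O_K)$ with $T(Q)|_{\Gamma_\infty}\cong\rho'|_{\Gamma_\infty}$.*

*Proof.* Let $k$ be the residue field of $K$. Put $\mathfrak S=W(k)[[u]]$, and let $E\in\mathfrak S$ be the Eisenstein polynomial of $\pi$. Kisin's tensor functor [Ki, §§1.2, 1.3, 2.1] sends a lattice $L$ in a semi-stable representation to a finite free $\mathfrak S$-module $\mathfrak M$ with an isomorphism $\varphi^*\mathfrak M[1/E]\cong\mathfrak M[1/E]$. The associated étale $\varphi$-module recovers $L|_{\Gamma_\infty}$. The position of $\varphi^*\mathfrak M$ relative to $\mathfrak M$ at the prime $(E)$ recovers the Hodge filtration.

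This functor is exact at the prime $(p)$, by exactness of the functor to étale $\varphi$-modules. It is exact after inverting $p$, by exactness of Kisin's functor on the open unit disc. Applied to the lattices $V\circ\rho'$, it therefore gives a $G$-torsor on the punctured spectrum of $\mathfrak S$. Since $G$ is reductive, this torsor extends to a $G$-torsor $\mathfrak P$ over $\mathfrak S$ [CS, Théorème 6.13].

We check that $\mathfrak P$ has type $\mu$. This means that, after a finite extension of $k$, its Frobenius matrix $\Phi$ lies in $G(\mathfrak S)\mu(E)G(\mathfrak S)$. Let $B$ be the completion of $\mathfrak S_{(E)}$. The condition on the Hodge type gives $\Phi=b_1\mu(E)b_2$ with $b_i\in G(B)$. Since $\mu$ is minuscule, the group
$$J=G(B)\cap\mu(E)^{-1}G(B)\mu(E)$$
is the preimage of the $K$-points of a parabolic subgroup defined over $\mathcal O$. By the Iwasawa decomposition and smoothness of $G$, we have $b_2\in Jb$ for some $b\in G(\mathfrak S)$. Then
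$$\Phi\,b^{-1}\mu(E)^{-1}\in G(B)\cap G(\mathfrak S[1/E])=G(\mathfrak S),$$
as required.

By Ito's theorem, evaluation on $\mathfrak S$ is an equivalence from $\mathrm{BT}_\infty(\mathcal O_K)$ to the groupoid of $G$-Kisin modules of type $\mu$. This combines the main theorem of [It1] with the comparison of prismatic $G$-displays and $F$-gauges in [It2]. Let $Q$ correspond to $\mathfrak P$. The restriction of $T(Q)$ to $\Gamma_\infty$ is computed from $\mathfrak P\otimes_{\mathfrak S}W(C^\flat)$, so it is $\rho'|_{\Gamma_\infty}$. ∎

Give $\mathcal O_K$ the log structure with neat chart $\alpha:\mathbb N\to\mathcal O_K$, $1\mapsto\pi$. Each root stack has an $\mathcal O_C$-point, unique up to unique isomorphism. So the pullback to $\mathcal O_C$ of a log aperture $\mathcal Q$ is $\Gamma_K$-equivariant, and $\Gamma_K$ acts on its étale realization. We denote the resulting representation by $T(\mathcal Q)$.

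**Theorem 4.1.3.** *The functor $T$ is an equivalence from $\mathrm{BT}^{\log}_\infty(\mathcal O_K)$ to the groupoid of semi-stable representations $\Gamma_K\to G(\mathbb Z_p)$ of Hodge type $\mu$. The representation $T(\mathcal Q)$ is crystalline if and only if $\mathcal Q$ lies in $\mathrm{BT}_\infty(\mathcal O_K)$.*

*Proof.* By Theorem 3.2.2 and Proposition 2.3.3, log apertures are equivalent to pairs $(Q,N)$. Here $Q\in\mathrm{BT}_\infty(\mathcal O_K)$, and $N:\mathbb Z_p(1)\to\mathfrak g$ is equivariant for $\rho=T(Q)$. The $\mathcal O_C$-points of $Z_\alpha$ are the $q$-th roots of $\pi$, on which $\Gamma_K$ acts through $c$. Hence
$$T(Z_\alpha\wedge_\nu Q)=\rho^N.$$
This is semi-stable of Hodge type $\mu$ by Lemma 4.1.1.

We use that restriction to $\Gamma_\infty$ is fully faithful on crystalline representations [Ki, Corollary 2.1.14]. Applying this to a faithful representation of $G$ gives:

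$(\ast)$ Two crystalline homomorphisms $\Gamma_K\to G(\mathbb Q_p)$ which agree on $\Gamma_\infty$ are equal.

Also, $x^p-\pi$ is irreducible over $K$, so there is a $g_0\in\Gamma_K$ such that $c(g_0)$ generates $\mathbb Z_p(1)$.

For full faithfulness, suppose that $b\in G(\mathbb Z_p)$ conjugates $\rho_1^{N_1}$ to $\rho_2^{N_2}$. By $(\ast)$, it conjugates $\rho_1$ to $\rho_2$. Evaluating at $g_0$ then gives $\mathrm{Ad}(b)N_1=N_2$. By Theorem 2.1.2(2), $b$ comes from a unique isomorphism $(Q_1,N_1)\cong(Q_2,N_2)$.

For essential surjectivity, let $\rho':\Gamma_K\to G(\mathbb Z_p)$ be semi-stable of Hodge type $\mu$. By Lemma 4.1.1, we can write $\rho'=\rho^N$, where $\rho:\Gamma_K\to G(\mathbb Q_p)$ is crystalline and $N$ takes values in $\mathfrak g[1/p]$. Take $Q$ as in Proposition 4.1.2, and trivialize $T(Q)$ so that it agrees with $\rho'$ on $\Gamma_\infty$. By $(\ast)$, we have $T(Q)=\rho$. In particular, $\rho$ takes values in $G(\mathbb Z_p)$, and so
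$$\exp(N(c(g_0)))=\rho'(g_0)\rho(g_0)^{-1}\in G(\mathbb Z_p).$$
By Lemma 2.3.2(1), $N$ takes values in $\mathfrak g$. Thus $\rho'$ is the étale realization of the log aperture $(Q,N)$.

Finally, if $\rho^N$ is crystalline, then $\rho^N=\rho$ by $(\ast)$, and so $N=0$. The converse is Theorem 2.1.2(2). ∎

### 4.2. Boundary charts

Let $k$ be an algebraically closed field of characteristic $p$, and put $W=W(k)$. Let $P$ be a sharp fs monoid of rank $r$, and give $k$ the log structure $k^\times\oplus P$. By Theorem 3.2.2, an object $\mathcal Q_0\in\mathrm{BT}^{\log}_\infty(k)$ is a pair $(Q_0,\nu)$. We regard $\nu$ as a map
$$\nu:\mathrm{Hom}(P^{\mathrm{gp}},\mathbb Z)\to\mathcal N(Q_0),\qquad\lambda\mapsto\nu_\lambda.$$
We call $\mathcal Q_0$ *non-degenerate* if this map is injective modulo $p$.

Let $\mathrm{Def}\cong\mathrm{Spf}\,W[[y_1,\dots,y_d]]$ be the deformation space of $Q_0$, and put $\mathbb T=\underline{\mathrm{Hom}}(P^{\mathrm{gp}},\widehat{\mathbb G}_m)$. Let $R$ be an Artinian local $W$-algebra with residue field $k$. By Proposition 2.2.2, $\nu$ lifts uniquely to each $Q\in\mathrm{Def}(R)$. For $a\in\mathbb T(R)$, the torsors $\kappa(a)$ are canonically trivial over $k$, and they are multiplicative in $a$. Hence
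$$a\cdot Q=\kappa(a)\wedge_\nu Q$$
defines an action of $\mathbb T$ on $\mathrm{Def}$.

**Proposition 4.2.1.** *If $\mathcal Q_0$ is non-degenerate, there is a closed formal subscheme $Y\cong\mathrm{Spf}\,W[[y_1,\dots,y_{d-r}]]$ of $\mathrm{Def}$ such that the action map $\mathbb T\times Y\to\mathrm{Def}$ is an isomorphism.*

*Proof.* It suffices to show that the orbit map $\mathbb T_k\to\mathrm{Def}_k$ of the closed point is injective on tangent spaces. We can then take any formally smooth $Y$ with complementary tangent space.

Suppose that it is not injective. Then the stabilizer meets $\mathbb T_k[p]\cong\boldsymbol\mu_p^r$ non-trivially. So it contains $\lambda(\boldsymbol\mu_p)$ for some $\lambda\in\mathrm{Hom}(P^{\mathrm{gp}},\mathbb Z)$ not divisible by $p$.

The torsor of $p^n$-th roots of the universal point of $\boldsymbol\mu_p$ is $\boldsymbol\mu_{p^{n+1}}\to\boldsymbol\mu_p$. By assumption, twisting $Q_0$ by these torsors through $\nu_\lambda$ gives the constant deformation over $\boldsymbol\mu_p$. An isomorphism with the constant deformation is a compatible system of morphisms of $k$-schemes $f_n:\boldsymbol\mu_{p^{n+1}}\to\underline{\mathrm{Aut}}((Q_0)_n)$ such that
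$$f_n(1)=1,\qquad f_n(z\zeta)=f_n(z)\,\nu_\lambda(\zeta)\quad\text{for }\zeta\in\boldsymbol\mu_{p^n}.$$

By Corollary 2.2.3, $f_n$ centralizes $\nu_\lambda$. Therefore $f_n(z)f_n(z')f_n(zz')^{-1}$ depends only on the image of $(z,z')$ in $\boldsymbol\mu_p\times\boldsymbol\mu_p$. As $n$ varies, these maps define an automorphism of the constant deformation of $Q_0$ over $\boldsymbol\mu_p\times\boldsymbol\mu_p$. It is trivial by Theorem 2.1.1(4).

So the $f_n$ are homomorphisms, and they define an element $f\in\mathcal N(Q_0)$. Since $f_n(z)^p=f_n(z^p)=\nu_\lambda(z^p)$, we have $pf=\nu_\lambda$. This contradicts non-degeneracy. ∎

A *deformation* of $\mathcal Q_0$ to $R$ consists of an fs log structure $M$ on $\mathrm{Spec}\,R$, a log aperture $\mathcal Q$ on $(R,M)$, and an identification of the special fiber of $(M,\mathcal Q)$ with $(k^\times\oplus P,\mathcal Q_0)$.

**Theorem 4.2.2.** *If $\mathcal Q_0$ is non-degenerate, then its deformations have no non-trivial automorphisms and are pro-represented by*
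$$W[[P]][[y_1,\dots,y_{d-r}]].$$
*The universal log structure is the one attached to $P\to W[[P]]$.*

*Proof.* Let $(M,\mathcal Q)$ be a deformation to $R$. The map $M\to k^\times\oplus P$ is a torsor under $1+\mathfrak m_R$, and $P^{\mathrm{gp}}$ is free. So the standard chart lifts to a chart $P\to M$, and the lifts form a torsor under $\mathbb T(R)$.

A log structure with such a lift is the same as a point $\alpha$ of $\mathrm{Spf}\,W[[P]]$. Once $\alpha$ is fixed, Theorem 3.2.2 and Proposition 2.2.2 show that $\mathcal Q$ is the same as a point $Q\in\mathrm{Def}(R)$. By (3.2), changing the lift by $a\in\mathbb T(R)$ replaces $(\alpha,Q)$ by $(a\alpha,a^{-1}\cdot Q)$. The groupoid of deformations is therefore
$$[(\mathrm{Spf}\,W[[P]]\times\mathrm{Def})(R)\,/\,\mathbb T(R)].$$
By Proposition 4.2.1, the action is free, and the quotient is the set of $R$-points of $\mathrm{Spf}\,W[[P]]\times Y$. ∎
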